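\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\coWP}{\mathrm{coWP}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ck}{\mathfrak C}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Period growth by pumping and merging cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bishop, Bodart, Issini and Perego bounded the period growth of co-context-free groups, and determined it for the Houghton groups $H_m$ and for Thompson groups $T$ and $V$. We give a short, elementary proof of their whole theorem. It uses no strand diagrams, no general upper bound on the word metric of a Thompson group, and no automata.
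\end{abstract}

\section*{Introduction}

Period growth records how large the order of a short torsion element can be. It can only increase when passing to an overgroup, so it can be used to rule out embeddings. We work with the version defined in \cite{BBIP}.

\begin{defi*}[Period growth]
Let $G$ be generated by a finite symmetric set $S$, and let $D\subseteq\N=\{1,2,\ldots\}$ be a non-empty set containing the divisors of its elements. Then $p_G^D(n)$ is the largest element of $D$ which is the order of some $g\in G$ of word length $\norm g\le n$. The superscript is dropped when $D=\N$.
\end{defi*}

We write $\varphi\preceq\psi$ if there is a constant $C$ with $\varphi(n)\le C\psi(Cn)$ for all large $n$, and $\varphi\asymp\psi$ if $\varphi\preceq\psi\preceq\varphi$. Changing $S$ changes word lengths by a bounded factor, hence does not affect $p^D_G$ up to $\asymp$. Let $D_k$ be the set of positive integers with at most $k$ distinct prime divisors.

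Lehnert's conjecture (see \cite{BMN}) predicts that the co-context-free groups of \cite{HRRT} are exactly the finitely generated subgroups of $V$. It motivated the main theorem of \cite{BBIP}, which we reprove here.

\begin{thm*}[Bishop--Bodart--Issini--Perego]
The following hold for all $k\ge1$, all $m\ge2$ and all co-context-free groups $G$.
\begin{itemize}[leftmargin=7mm]
    \item $p_G(n)\preceq \exp(n^4)$ and $p_G^{D_k}(n)\preceq \exp(n^2)$. \hfill{\normalfont(Theorem \ref{thm:coCF})}
    \item $p_{H_m}(n)\asymp\exp(\sqrt{n\log n})$ and $p_{H_m}^{D_k}(n)\asymp n^k$. \hfill{\normalfont(Theorem \ref{thm:H})}
    \item $p_T(n)\asymp\exp(n)$. \hfill{\normalfont(Theorem \ref{thm:T})}
    \item $p_V(n)\asymp\exp(n^2)$ and $p_V^{D_k}(n)\asymp\exp(n)$. \hfill{\normalfont(Theorem \ref{thm:V})}
\end{itemize}
\end{thm*}

We also recover the refinements for other sets $D$ in \cite[Theorems 3.4 and 6.2]{BBIP}.

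Most of the original proof concerns $T$ and $V$. Orders are computed there by rewriting a labelled version of the strand diagrams of \cite{BM}. Lengths are controlled by the metric estimates for $F$ and $T$ \cite{Birget,BCST}, and by a new estimate for $V$ which rests on the Bayer--Diaconis formula for riffle shuffles \cite{BD}. For co-context-free groups, the proof quotes two theorems of Pighizzini, Shallit and Wang \cite{PSW} which convert unary grammars into finite automata. We replace all of this by three direct arguments.

$\triangleright$ In Section \ref{sec:coCF}, a single pumping argument gives both bounds for co-context-free groups.

$\triangleright$ In Section \ref{sec:orders}, all upper bounds for $T$ and $V$ are reduced to the fact that a torsion element cannot map a set onto a proper subset of itself.

$\triangleright$ In Section \ref{sec:Thompson}, elements of large order are built as products of successive conjugates of a few fixed elements. Such products telescope, so their length is visibly linear, and each factor has an explicit effect on the cycles.

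The only outside results we use are the Chomsky normal form, Chebyshev's estimate for primes, and the finite generation of $H_m$, $T$ and $V$. The algorithms and the metric estimate of \cite{BBIP} are of interest in their own right, and we do not recover them.

Several of the ideas have earlier sources. Section \ref{sec:coCF} combines the triples of Bar-Hillel, Perles and Shamir \cite{BPS} with the idea, which underlies \cite{PSW}, of keeping one short pump per variable. Section \ref{sec:H} is essentially the argument of \cite{BBIP}, which was already short. It is known that a torsion element of $V$ permutes a partition into cones \cite[Proposition 6.1]{BCST}, and following the iterated images of a word goes back to Higman \cite[\S9]{Higman} and Brin \cite{Brin}. Closest to Section \ref{sec:orders} is the bound for transition groups of context-free graphs in \cite[\S5]{CFTR}, where nested end-cones of the same type force infinite order. Since $V$ is now known to be such a group \cite{BDPR,Jaspars}, this gives another route to the upper bounds for $V$, through the theory of context-free graphs. Finally, telescoping products appear in \cite[\S4.3]{BBIP} as one step towards the length estimates. Our observation is that the extremal elements can themselves be taken of this form.

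\section{Generalities}

All upper bounds will come from the first lemma below or from a direct count, and all lower bounds from the second lemma.

\begin{lemma}\label{lem:lcm}
Suppose that $q$ divides the least common multiple of at most $a$ positive integers, each at most $b$. Then $q\le b^a$. If $q\in D_k$, then also $q\le b^k$.
\end{lemma}
\begin{proof}
The least common multiple is at most the product. Moreover, each prime power dividing $q$ divides one of the integers, so it is at most $b$.
\end{proof}

\begin{lemma}\label{lem:telescope}
Fix an element $t$ and a finite subset $E$ of a finitely generated group. There exists $C$ such that, for all $n\ge1$ and all $s_0,\ldots,s_{n-1}\in E$,
\[ \norm{(t^{n-1}s_{n-1}t^{-(n-1)})\cdots(ts_1t^{-1})\,s_0}\le Cn. \]
\end{lemma}
\begin{proof}
The product equals $t^n(t^{-1}s_{n-1})\cdots(t^{-1}s_1)(t^{-1}s_0)$.
\end{proof}

Maps are composed from right to left. Recall that if $x$ and $y$ lie in different cycles of a permutation $\sigma$ of a finite set, then passing to $(x\ y)\sigma$ \emph{merges} these two cycles and leaves the others unchanged.

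\section{Co-context-free groups}\label{sec:coCF}

\subsection{Background}

A group $G=\langle S\rangle$ is \emph{co-context-free} if the language $\coWP(G,S)$ of words representing non-trivial elements is context-free. A context-free language without the empty word is produced by a grammar in \emph{Chomsky normal form}: every rule is $A\to BC$ or $A\to s$, where $A,B,C$ are variables and $s$ is a letter \cite[\S7.1.5]{HMU}.

By a \emph{node} of a parse tree we mean a vertex labelled by a variable. If every downward path from a node contains at most $\ell+1$ nodes, then at most $2^\ell$ letters lie below it.

\subsection{Period growth}

\begin{thm}\label{thm:coCF}
If $G$ is co-context-free, then $p_G(n)\preceq\exp(n^4)$ and $p_G^{D_k}(n)\preceq\exp(n^2)$.
\end{thm}
\begin{proof}
Fix a grammar for $\coWP(G,S)$ in Chomsky normal form, with $c$ variables. Let $w$ be a word of length $n\ge1$ representing an element of finite order $q$. Then $w^N$ has a parse tree if and only if $q\nmid N$.

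In a parse tree of a power of $w$, consider a node labelled $A$ lying above the letters in positions $i+1,\ldots,j$. Its \emph{type} is $(A,\ i\bmod n,\ j\bmod n)$. There are $h=cn^2$ types. The part of such a tree between two nodes of the same type $\tau$, one strictly below the other, is a derivation $A\to^*xAy$, where $xy$ is non-empty and $n$ divides both $\abs x$ and $\abs y$. We call it a \emph{pump} of type $\tau$ and \emph{size} $d=\abs{xy}/n$.

We may insert $e$ copies of this pump at any node of type $\tau$ in a parse tree of any power $w^N$. Every letter, old or inserted, keeps its position modulo $n$, so the result is a parse tree of $w^{N+ed}$.

For each type which has a pump of size at most $2^h$, choose one such pump. Let $M$ be the least common multiple of the chosen sizes ($M=1$ if there are none).

\textbf{Claim.} $q$ divides $M$.

$\triangleright$ Suppose not, and take $N>2^h$ with $q\mid N+M$. Then $q\nmid N$, so $w^N$ has a parse tree. A longest branch has more than $h$ nodes, and two of its last $h+1$ nodes have the same type $\tau$. At most $2^h$ letters lie below the upper one, so they form a pump of size at most $2^h$. Hence a pump of type $\tau$ was chosen, and its size $d$ divides $M$. Inserting $M/d$ copies of it gives a parse tree of $w^{N+M}$, although $q\mid N+M$. \hfill$\triangleleft$

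Lemma \ref{lem:lcm} now gives $q\le 2^{h^2}=2^{c^2n^4}$, and $q\le2^{kcn^2}$ if $q\in D_k$.
\end{proof}

\section{Houghton groups \texorpdfstring{$H_m$}{Hm}}\label{sec:H}

For $m\ge2$, the Houghton group $H_m$ \cite{Houghton} is the finitely generated group of permutations $g$ of $\{1,\ldots,m\}\times\N$ for which there are integers $\delta_i(g)$ with
\begin{equation}\label{eq:H}
g(i,x)=(i,x+\delta_i(g))
\end{equation}
for all $i$ and all large $x$. Let $\lambda^D(n)$ be the largest element of $D$ which is the order of an element of $\Sym(n)$.

\begin{thm}\label{thm:H}
We have $p^D_{H_m}(n)\asymp\lambda^D(n)$ for every $D$. Moreover, $\lambda^{D_k}(n)\asymp n^k$ and $\lambda^\N(n)\asymp\exp(\sqrt{n\log n})$.
\end{thm}
\begin{proof}
Choose an integer $C$ such that every generator has $\abs{\delta_i}\le C$ and satisfies \eqref{eq:H} for $x>C$. Then an element of length at most $n$ satisfies \eqref{eq:H} for $x>Cn$. The homomorphisms $\delta_i\colon H_m\to\Z$ vanish on torsion elements, so a torsion element of length at most $n$ moves at most $mCn$ points. Thus $p^D_{H_m}(n)\le\lambda^D(mCn)$.

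Conversely, identify the union of two rays with $\Z$ so that $t\colon x\mapsto x+1$ belongs to $H_m$. Let $a=(0\ 1)$, so that $t^jat^{-j}=(j\ \ j+1)$. Cut $\{0,\ldots,n-1\}$ into intervals of any prescribed lengths. Put $s_j=a$ if $j$ and $j+1$ lie in the same interval, and $s_j=1$ otherwise. By merging, the product in Lemma \ref{lem:telescope} has these intervals as its cycles. Hence every cycle type of $\Sym(n)$ is realised in length $O(n)$, and $\lambda^D\preceq p_{H_m}^D$.

The estimates on $\lambda^D$ are classical (for $D=\N$, see Landau \cite{Landau}), and we recall the argument. Let $\pi_1<\pi_2<\cdots$ be the primes. Lemma \ref{lem:lcm} gives $\lambda^{D_k}(n)\le n^k$. For $n\ge k$, take $k$ disjoint cycles whose lengths are the largest powers of $\pi_1,\ldots,\pi_k$ not exceeding $n/k$. This gives $\lambda^{D_k}(n)\ge(n/k)^k/(\pi_1\cdots\pi_k)$.

Now let $\kappa$ be maximal with $\pi_1+\cdots+\pi_\kappa\le n$. A positive integer is at least the sum of its distinct prime divisors. Applying this to cycle lengths, we see that all orders in $\Sym(n)$ belong to $D_\kappa$. Therefore
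\[ \kappa!\le\pi_1\cdots\pi_\kappa\le\lambda^\N(n)\le n^\kappa. \]
Chebyshev's estimate $\pi_i=\Theta(i\log i)$ \cite[Theorem 9]{HW} gives $\kappa=\Theta(\sqrt{n/\log n})$. Both ends of this chain thus have logarithm $\Theta(\sqrt{n\log n})$.
\end{proof}

\section{Bounding orders in Thompson groups}\label{sec:orders}

\subsection{Background}

Let $\Ck=\{0,1\}^\N$. Given a bijection $g$ of $\Ck$ and finite binary words $u,v$, we write $g(u)=v$ if $g(u\xi)=v\xi$ for all $\xi\in\Ck$. In this way $g$ is a partially defined injection on words, and $g(ux)=g(u)x$ whenever $g(u)$ is defined. A \emph{partition} is a finite set of words $u$ whose cones $u\Ck$ partition $\Ck$.

The group $V$ consists of the bijections which are defined on all words of some partition. Its subgroup $T$ consists of the elements preserving the cyclic lexicographic order of $\Ck$. Both groups are finitely generated \cite{CFP}. If $g$ permutes the words of a partition, then $\ord(g)$ is the order of this permutation.

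For $g\in V$, let $B(g)$ be the finite set of words on which $g$ is not defined. If $u\in B(gh)$, then either $u\in B(h)$ or $h(u)\in B(g)$. Hence $\abs{B(gh)}\le\abs{B(g)}+\abs{B(h)}$. In $T$ as well as in $V$, it follows that
\begin{equation}\label{eq:B}
\abs{B(g)}=O(\norm g).
\end{equation}

\subsection{An invariant partition}

The next statement takes the place of \cite[Proposition 5.4]{BBIP} and of the algorithm behind it.

\begin{prop}\label{prop:partition}
Let $g\in V$ be a non-trivial torsion element and $r=\abs{B(g)}$. Then $g$ permutes a partition of at most $2^r$ words, with at most $2r$ cycles.
\end{prop}
\begin{proof}
Apply $g$ repeatedly to a word $u$. If this can go on forever, we call $u$ \emph{stable}. Otherwise the process stops at a word $e(u)\in B(g)$. The empty word is unstable since $g\ne1$.

Suppose that $u$ and $uv$ are unstable and $e(u)=e(uv)$. Then $g^i(u\Ck)=g^j(uv\Ck)$ for some $i,j\ge0$, so $g^{i-j}$ maps $u\Ck$ onto $uv\Ck$. A bijection of finite order cannot map a set onto a proper subset of itself, so $v$ is empty. Thus $e$ is injective on the unstable prefixes of any $\xi\in\Ck$, and $\xi$ has a stable prefix of length at most $r$.

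The shortest stable prefixes of the points of $\Ck$ therefore form a partition $P$ with $\abs P\le2^r$. The partition $g(P)$ consists of stable words, so it refines $P$. As it has the same number of words, $g(P)=P$.

Finally, each word of $P$ has the form $ua$ with $u$ unstable and $a\in\{0,1\}$. Its cycle contains $e(u)a$, and there are at most $2r$ words of this last form.
\end{proof}

\section{Thompson groups}\label{sec:Thompson}

\subsection{Thompson group \texorpdfstring{$T$}{T}}

\begin{thm}\label{thm:T}
We have $p_T(n)\asymp\exp(n)$.
\end{thm}
\begin{proof}
A non-trivial torsion element of $T$ preserves the cyclic order on the partition given by Proposition \ref{prop:partition}, so it acts on it as a rotation. Its order is thus at most $2^r$, and \eqref{eq:B} gives the upper bound.

For the lower bound, consider the order-preserving element
\[ f\colon\quad 0\mapsto00,\quad 100\mapsto01,\quad 101\mapsto10,\quad 11\mapsto11. \]
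Put $z_j=0^{2j}$ for $j\ge0$. Let $f_j\in T$ act by $z_j\xi\mapsto z_jf(\xi)$ on $z_j\Ck$, and trivially elsewhere. Let $g_0\in T$ be the half-turn $0\leftrightarrow1$, and set $g_{j+1}=f_jg_j$.

For $j\ge1$ we have $f^2(z_j)=z_{j+1}$, hence $f_{j+1}=f^2f_jf^{-2}$. By Lemma \ref{lem:telescope}, the element $g_n=(f_{n-1}\cdots f_1)fg_0$ has length $O(n)$ in $T$. The following claim shows that its order is finite and at least $2^{n+1}$, which completes the proof.

\textbf{Claim.} $g_j$ permutes a partition in a single cycle $(X,Y)$, where $X$ and $Y$ are lists of at least $2^j$ words each, starting with $z_j0$ and $z_j1$ respectively.

For $j=0$, take $X=(0)$ and $Y=(1)$. Assume the claim for $j$, and put $z=z_j$. Write $Xv$ for the list obtained by appending $v$ to each word of $X$, and similarly for $Y$. The five lists $X00$, $X01$, $X1$, $Y0$, $Y1$ together form a partition. Only their first words have cones meeting $z\Ck$, so $f_j$ fixes all the others. Hence $g_{j+1}$, like $g_j$, sends each word to the next one in its list. It remains to follow the last word of each list:
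\[
\begin{array}{l|ccccc}
\text{the last word of} & X00 & X1 & Y1 & X01 & Y0\\ \hline
\text{is sent by $g_j$ to} & z100 & z11 & z01 & z101 & z00\\
\text{and then by $f_j$ to} & z01 & z11 & z001 & z10 & z000\\ \hline
\text{which is the first word of} & X1 & Y1 & X01 & Y0 & X00
\end{array}
\]
So $g_{j+1}$ is the cycle $(X',Y')$, where $X'=(X00,X1,Y1)$ and $Y'=(X01,Y0)$. These lists start with $z_{j+1}0$ and $z_{j+1}1$, and each has at least $2^{j+1}$ words.
\end{proof}

\begin{rem}
The orders of the $g_j$ are the Fibonacci numbers $2,5,13,34,\ldots$, and the induction is the familiar cutting and stacking of the two towers of a rotation. The element $g_1$ is conjugate to the element $\tilde a_1$ of \cite[\S6.1]{BBIP}.
\end{rem}

\subsection{Thompson group \texorpdfstring{$V$}{V}}

\begin{thm}\label{thm:V} $\,$
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
    \item Let $D\subseteq D_k$, and suppose there is $K\ge1$ such that $D$ meets $[2^n,2^{Kn}]$ for every $n\in\N$. Then $p_V^D(n)\asymp\exp(n)$. This applies to $D=D_k$.
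    \item We have $p_V(n)\asymp\exp(n^2)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $g\ne1$ be a torsion element and $r=\abs{B(g)}$. Proposition \ref{prop:partition} and Lemma \ref{lem:lcm} give $\ord(g)\le2^{2r^2}$, and $\ord(g)\le2^{kr}$ if $\ord(g)\in D_k$. Both upper bounds follow by \eqref{eq:B}.

Both lower bounds come from one construction. For words $u,v$ with disjoint cones, let $(u\ v)\in V$ exchange $u$ and $v$ and act trivially outside their cones. For $j\ge0$, put
\[ u_j=0^{j+1},\qquad v_j=1^{j+2}0,\qquad \alpha_j=(u_j0\ \ u_j1),\qquad\beta_j=(u_j0\ \ v_j). \]
Start from $g_0=1$, and obtain $g_{j+1}$ by multiplying $g_j$ on the left by any one of $\alpha_j$, $\beta_j\alpha_j$ and $\beta_j$. The element
\[ t\colon\quad 0\mapsto00,\quad100\mapsto01,\quad1010\mapsto10,\quad1011\mapsto110,\quad11\mapsto111 \]
sends $u_j$ to $u_{j+1}$ and $v_j$ to $v_{j+1}$, so $\alpha_j=t^j\alpha_0t^{-j}$ and $\beta_j=t^j\beta_0t^{-j}$. By Lemma \ref{lem:telescope}, we have $\norm{g_n}\le Cn$ with $C$ independent of the choices.

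We show by induction that $g_j$ permutes a partition which contains $u_j$ and $1^{j+2}$, and that it fixes $1^{j+2}$. For $j=0$, take $\{0,10,11\}$. Given such a partition for $g_j$, call the cycle through $u_j$ \emph{active}, and let $\ell$ be its length. Replace each word $x$ of the active cycle by $x0$ and $x1$, and replace $1^{j+2}$ by $v_j$ and $1^{j+3}$. On this finer partition, $g_j$ has one $\ell$-cycle through $u_j0=u_{j+1}$, another through $u_j1$, and it fixes $v_j$ and $1^{j+3}$. Since $\alpha_j$ and $\beta_j$ are transpositions of this partition fixing $1^{j+3}$, the induction is complete. By merging, the three choices have the following effects.
\begin{enumerate}[leftmargin=9mm, label=(\arabic*)]
    \item With $\alpha_j$, the new active cycle has length $2\ell$.
    \item With $\beta_j\alpha_j$, it has length $2\ell+1$.
    \item With $\beta_j$, it has length $\ell+1$, and the $\ell$-cycle through $u_j1$ is left behind.
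\end{enumerate}
No other non-trivial cycle appears, and a cycle left behind is never changed again. Initially $\ell=1$.

(a) Given $q\in\N$, read its binary digits after the leading one, choosing (1) for each $0$ and (2) for each $1$. This gives an element of order exactly $q$ and of length at most $C\log_2q$. Taking $q\in D\cap[2^n,2^{Kn}]$ proves the lower bound.

(b) Choose (1) $n$ times, and then (3) $n$ times. The element $g_{2n}$ has cycles of lengths $N,N+1,\ldots,N+n$, where $N=2^n$, so its order $q$ is a multiple of each of these numbers. Following Nair \cite{Nair}, we evaluate a beta integral in two ways:
\[ \sum_{i=0}^n\binom ni\frac{(-1)^i}{N+i}=\int_0^1x^{N-1}(1-x)^n\,dx=\frac{n!}{N(N+1)\cdots(N+n)}. \]
This number is positive, and the left-hand side shows that it becomes an integer when multiplied by $q$. Hence $q\ge N^{n+1}/n!\ge(2^n/n)^n$, which is at least $2^{n^2/2}$ for $n\ge4$. Since $\norm{g_{2n}}\le2Cn$, we conclude that $\exp(n^2)\preceq p_V(n)$.
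\end{proof}

\section{Further questions}

It is conjectured in \cite{BBIP} that the upper bounds for $V$ hold in all co-context-free groups, and we do not settle this. The two proofs above end in the same way: the order divides the least common multiple of $O(h)$ integers, each at most $2^h$. For $V$, the parameter $h$ counts the words of $B(g)$ and is linear in $\norm g$. For a grammar it counts types, and is quadratic because a node remembers two positions.

\textbf{Question.} In a co-context-free group, does the order of a torsion element of length $n$ always divide the least common multiple of $O(n)$ integers, each at most $2^{O(n)}$?

By Proposition \ref{prop:partition} and \eqref{eq:B}, a group for which this fails cannot embed in $V$.

\begin{thebibliography}{99}
\small

\bibitem{BPS} Y.~Bar-Hillel, M.~Perles and E.~Shamir. On formal properties of simple phrase structure grammars. \emph{Z. Phonetik Sprachwiss. Kommunikationsforsch.} 14 (1961), 143--172.

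\bibitem{BD} D.~Bayer and P.~Diaconis. Trailing the dovetail shuffle to its lair. \emph{Ann. Appl. Probab.} 2 (1992), 294--313.

\bibitem{BM} J.~Belk and F.~Matucci. Conjugacy and dynamics in Thompson's groups. \emph{Geom. Dedicata} 169 (2014), 239--261.

\bibitem{Birget} J.-C.~Birget. The groups of Richard Thompson and complexity. \emph{Internat. J. Algebra Comput.} 14 (2004), 569--626.

\bibitem{BBIP} A.~Bishop, C.~Bodart, L.~Issini and D.~Perego. Period growth and co-context-free groups. arXiv:2601.13058 (2026).

\bibitem{BMN} C.~Bleak, F.~Matucci and M.~Neunh\"offer. Embeddings into Thompson's group $V$ and coCF groups. \emph{J. London Math. Soc.} 94 (2016), 583--597.

\bibitem{BDPR} C.~Bodart, D.~D'Angeli, D.~Perego and E.~Rodaro. A graph-theoretical characterisation of subgroups of Thompson's group $V$. arXiv:2608.02111 (2026).

\bibitem{Brin} M.~G.~Brin. Higher dimensional Thompson groups. \emph{Geom. Dedicata} 108 (2004), 163--192.

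\bibitem{BCST} J.~Burillo, S.~Cleary, M.~Stein and J.~Taback. Combinatorial and metric properties of Thompson's group $T$. \emph{Trans. Amer. Math. Soc.} 361 (2009), 631--652.

\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.} 42 (1996), 215--256.

\bibitem{CFTR} D.~D'Angeli, F.~Matucci, D.~Perego and E.~Rodaro. Context-free graphs and their transition groups. arXiv:2408.13070 (2024).

\bibitem{HW} G.~H.~Hardy and E.~M.~Wright. \emph{An Introduction to the Theory of Numbers}. 6th ed., Oxford University Press, 2008.

\bibitem{Higman} G.~Higman. \emph{Finitely Presented Infinite Simple Groups}. Notes on Pure Mathematics 8, Australian National University, 1974.

\bibitem{HRRT} D.~F.~Holt, S.~Rees, C.~E.~R\"over and R.~M.~Thomas. Groups with context-free co-word problem. \emph{J. London Math. Soc.} 71 (2005), 643--657.

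\bibitem{HMU} J.~E.~Hopcroft, R.~Motwani and J.~D.~Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. 3rd ed., Addison-Wesley, 2007.

\bibitem{Houghton} C.~H.~Houghton. The first cohomology of a group with permutation module coefficients. \emph{Arch. Math.} 31 (1978), 254--258.

\bibitem{Jaspars} H.~Jaspars. On context-free subgroups and R.~Thompson's group $V$. arXiv:2608.01168 (2026).

\bibitem{Landau} E.~Landau. \"Uber die Maximalordnung der Permutationen gegebenen Grades. \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.

\bibitem{Nair} M.~Nair. On Chebyshev-type inequalities for primes. \emph{Amer. Math. Monthly} 89 (1982), 126--129.

\bibitem{PSW} G.~Pighizzini, J.~Shallit and M.-w.~Wang. Unary context-free grammars and pushdown automata, descriptional complexity and auxiliary space lower bounds. \emph{J. Comput. System Sci.} 65 (2002), 393--414.

\end{thebibliography}

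\end{document}
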